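\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{them}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator*{\osc}{osc}

\begin{document}

\title[Global existence and blow-up in nonlocal curvature flows]{Global Existence and Blow-up of Locally Convex Curves in the Area-Preserving and Length-Preserving Curvature Flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give necessary and sufficient conditions for global existence in the area-preserving and length-preserving $\kappa^\alpha$-flows of closed locally convex plane curves, for every $\alpha>0$ and every rotation number $m$. A solution is global exactly when an energy stays nonnegative and, in the area-preserving case, the algebraic area is positive. Under $n$-fold symmetry with $n\ge m$, the sign of the area alone decides whether the area-preserving flow converges to a circle, shrinks to a point, or becomes singular with positive length. Without symmetry, the initial curves of global solutions of either flow form a graph of codimension exactly $2m-2$, so finite-time blow-up is generic when $m\ge2$.
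\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}

Let $X_0$ be a smooth closed plane curve with total curvature $2m\pi$ which is locally convex, meaning that its curvature $\kappa$ is positive. We consider the flow
\begin{equation}\label{flow}
\frac{\partial X}{\partial t}=(\kappa^\alpha-\lambda(t))\,\mathbf n,\qquad X(\cdot,0)=X_0,
\end{equation}
where $\alpha>0$, $\mathbf n$ is the inward unit normal, and
\[
\lambda=\frac1L\int_X\kappa^\alpha\,ds\quad\text{(AP)}
\qquad\text{or}\qquad
\lambda=\frac1{2m\pi}\int_X\kappa^{\alpha+1}\,ds\quad\text{(LP)}.
\]
The AP flow preserves the algebraic area $A$, and the LP flow preserves the length $L$. We write $A_0,L_0$ for their initial values and $T$ for the maximal existence time. A solution is \emph{global} if $T=\infty$.

For $m=1$ every solution is global and tends to a circle. This is due to Gage \cite{Ga} and Ma--Zhu \cite{MZ} for $\alpha=1$, and to Tsai--Wang \cite{TW} for all $\alpha$. For $m\ge2$ singularities occur. When $\alpha=1$, Escher--Ito \cite{EI} proved that the AP flow blows up if $A_0<0$ or $L_0^2<4m\pi A_0$, and asked what happens if $A_0=0$. Further criteria for blow-up or convergence when $\alpha=1$ were found in \cite{WK,WWY,WLC,NN}.

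Sesum--Tsai--Wang \cite{STW} treated all $\alpha>0$. For the AP flow they obtained the two blow-up criteria above, and showed that a solution with $A_0=0$ either blows up in finite time or shrinks to a point in infinite time. They proved convergence to an $m$-fold circle for two classes of curves with $n$-fold rotational symmetry: those with $n>2m$, and those of Abresch--Langer type, whose support function is positive and whose support function and curvature are monotone on a half period. For the LP flow they proved blow-up when a certain energy is initially negative, and convergence when $n\ge m$.

More recently, Miura \cite{Mi} answered the question of Escher--Ito for $\alpha=1$, with no convexity assumption: $A_0=0$ implies $T<\infty$. He also proved global existence for symmetric curves with $n\ge m$ that are close to a circle. Ye--Wang \cite{YW} showed that for $\alpha\le1$ the finite-time singularities of the AP flow with length bounded below are of type II, and extended the blow-up criteria to anisotropic flows.

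The criteria in these works are sufficient conditions, and they leave many initial curves undecided. Our aim is to characterize the global solutions. We rely on two facts. First, after a change of time, the area form evaluated on the difference of \emph{any two} solutions with the same preserved quantity is monotone. Second, the energy obtained by differentiating this monotonicity formula cannot stay bounded at a singularity unless the length tends to zero. The first fact acts as a cone condition, as in the theory of inertial manifolds \cite{MS}, and we combine it with a retraction argument of Wa\.zewski type. For a local stable manifold theorem for the curve shortening flow, see Epstein--Weinstein \cite{EW}.

\subsection{Main Theorems}

We parametrize curves by the normal angle $\theta\in I=\mathbb R/2m\pi\mathbb Z$ and identify them with their support functions $h=-\langle X,\mathbf n\rangle$. Let $\mathcal C_n$ be the set of smooth functions $h$ of period $2m\pi/n$ with $h+h_{\theta\theta}>0$, with the $C^\infty$ topology. Thus $\mathcal C_1$ consists of all locally convex curves of total curvature $2m\pi$. For coprime $m$ and $n$, the class $\mathcal C_n$ consists of those with $n$-fold rotational symmetry about the origin. Convergence to a circle will always mean exponential convergence of $h$ in every $C^k$ norm.

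For either flow, with its own $\lambda$, put
\[
E(t)=\int_I\Big[\big((\kappa^\alpha)_\theta\big)^2-(\kappa^\alpha-\lambda)^2\Big]\,d\theta .
\]
For the LP flow this is the energy used in \cite{STW}.

\begin{them}\label{thm1}
Let $\alpha>0$, and consider the AP flow of a closed locally convex curve $X_0$.
\begin{enumerate}
\item Exactly one of the following occurs.
\begin{enumerate}
\item[(a)] $E(t)<0$ for some $t$, and $T<\infty$.
\item[(b)] $E\ge0$ on $[0,T)$, $A_0>0$, $T=\infty$, and the flow converges to an $m$-fold circle.
\item[(c)] $E\ge0$ on $[0,T)$, $A_0=0$, $T<\infty$, and the curve shrinks to a point.
\end{enumerate}
\item If $A_0\le0$, then $T\le C(m,\alpha)L_0^{1+\alpha}$. If $X_0$ is not an $m$-fold circle, and $E(0)\le0$ or $L_0^2\le4m\pi A_0$, then $T<\infty$.
\item Suppose that $X_0\in\mathcal C_n$ with $n\ge m$. If $A_0>0$, the flow is global and converges to an $m$-fold circle. If $A_0=0$, it shrinks to a point in finite time. If $A_0<0$, it becomes singular in finite time with length bounded away from zero.
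\end{enumerate}
\end{them}

\begin{rem}
Part (3) contains both convergence results of \cite[Theorem 1]{STW}. In both of their classes $h>0$ (see \cite[Remark 2]{STW} for $n>2m$), so $A_0>0$. For a curve of Abresch--Langer type, $h$ and $\kappa$ are even about $0$ and $m\pi/n$ and strictly decreasing in between. The identity
\[
\int_0^{m\pi/n}\Big(\frac1\kappa\Big)_\theta\sin\frac{n\theta}m\,d\theta
=\Big(1-\frac{n^2}{m^2}\Big)\int_0^{m\pi/n}h_\theta\sin\frac{n\theta}m\,d\theta
\]
then forces $n>m$. Part (3) needs no monotonicity, no positivity of $h$, and no closeness to a circle. Its range $n\ge m$ is optimal, by Theorem~\ref{thm3}(3) below. Part (2) answers, for all $\alpha$, the zero-area question left open in \cite[Remark 1]{STW}.
\end{rem}

\begin{them}\label{thm2}
Let $\alpha>0$, and consider the LP flow of a closed locally convex curve.
\begin{enumerate}
\item The flow is global if and only if $E\ge0$ on $[0,T)$. In that case it converges to an $m$-fold circle.
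\item If $T<\infty$, then $E(t)\to-\infty$ as $t\to T$.
\end{enumerate}
\end{them}

The last theorem describes the initial curves of global solutions. For $f=\sum_k f_ke^{ik\theta/m}$ set
\begin{equation}\label{form}
A[f]=\frac12\int_I f(f+f_{\theta\theta})\,d\theta=m\pi\sum_{k\in\mathbb Z}\Big(1-\frac{k^2}{m^2}\Big)|f_k|^2 .
\end{equation}
Then $A[h]$ is the algebraic area, and the associated symmetric bilinear form $V$ is the mixed area. Split $h\in\mathcal C_n$ as
\[
h=r+q+g,\qquad r\in\mathbb R,\quad q\in\mathcal U_n,\quad g\in\mathcal S_n .
\]
Here $\mathcal U_n$ and $\mathcal S_n$ are the spaces of smooth real functions of period $2m\pi/n$ containing only the modes $0<|k|<m$ and $|k|\ge m$, respectively. The form \eqref{form} is positive definite on $\mathbb R\oplus\mathcal U_n$ and nonpositive on $\mathcal S_n$, and
\[
d:=\dim\mathcal U_n=2\Big\lfloor\frac{m-1}n\Big\rfloor .
\]
Let $a$ denote the preserved quantity: $a=A$ for the AP flow and $a=L$ for the LP flow. Since $r>0$, $L=2m\pi r$ and $A=m\pi r^2+A[q]+A[g]$, the triple $(a,g,q)$ is a system of coordinates on $\mathcal C_n$.

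\begin{them}\label{thm3}
Fix either flow and any $\alpha>0$. Let $\mathcal G_n\subset\mathcal C_n$ be the set of initial curves of global solutions.
\begin{enumerate}
\item If $h_1,h_2\in\mathcal G_1$ have the same value of $a$, then $A[h_1-h_2]\le0$. Equality holds only if the curves are translates.
\item The set $\mathcal G_n$ is a closed topological submanifold of $\mathcal C_n\cap\{a>0\}$ of codimension exactly $d$. More precisely, in the coordinates $(a,g,q)$ it is the graph $q=\Phi(a,g)$ of a continuous map on a nonempty open set $\Omega\subset(0,\infty)\times\mathcal S_n$, and
\begin{equation}\label{lip}
A[\Phi(a,g_1)-\Phi(a,g_2)]\le-A[g_1-g_2].
\end{equation}
\item If $n<m$, then $T<\infty$ on an open dense subset of $\mathcal C_n$. In particular this holds in the space of all locally convex curves whenever $m\ge2$.
\end{enumerate}
\end{them}

\begin{rem}
For the AP flow, part (1) and scaling show that any two curves of $\mathcal G_1$ satisfy Minkowski's inequality $V(h_1,h_2)\ge\sqrt{A[h_1]A[h_2]}$. For both flows, comparing a curve $h$ with its rotation $h(\cdot+s)$ gives an explicit test: $T<\infty$ whenever
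\[
\sum_k\Big(1-\frac{k^2}{m^2}\Big)\sin^2\Big(\frac{ks}{2m}\Big)|h_k|^2>0\quad\text{for some }s .
\]
Averaging over $s$ shows that this test contains the criterion $L_0^2<4m\pi A_0$.
\end{rem}

\begin{rem}
When $n<m$ we have no closed formula for $\Phi$, and the energy criterion refers to the whole solution. By part (3), no open condition on the initial curve can guarantee global existence in that range. Local convexity is used throughout.
\end{rem}

Section 2 normalizes the equations, and Section 3 contains the monotonicity formulas and basic estimates. Section 4 studies the energy at a singularity. Theorems \ref{thm1} and \ref{thm2} are proved in Section 5, and Theorem \ref{thm3} in Section 6.

\section{Reformulation of problems}

In terms of the support function, \eqref{flow} reads $h_t=\lambda-\kappa^\alpha$, with $1/\kappa=h+h_{\theta\theta}$. We use the following local theory. Each $h(0)\in\mathcal C_1$ generates a unique maximal smooth solution, which remains locally convex, and $\limsup_{t\to T}\max\kappa=\infty$ if $T<\infty$ \cite[Lemmas 3.1 and 3.2]{STW}. By uniqueness, $\mathcal C_n$ is invariant. The equation for $\kappa^\alpha$ is quasilinear parabolic, and its nonlocal term contains no derivatives. Hence, by standard theory \cite[Chapter 8]{Lu}, $T$ is lower semicontinuous in $h(0)$, and the solution depends continuously on $h(0)$ on compact subintervals of $[0,T)$.

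A bar denotes the mean over $I$, and a prime denotes $\partial_\theta$. Our notation is as follows.

\medskip
\begin{tabular}{ll}
$\rho=h+h''$ & the radius of curvature\\
$r=\bar h=L/2m\pi$ & its mean\\
$\sigma=\rho/r$ & the normalized radius of curvature, so that $\bar\sigma=1$\\
$u=\sigma^{-\alpha}$, \ $\Lambda=r^\alpha\lambda$ & the normalized terms of the speed\\
$M=\max_I u$, \ $p=1+1/\alpha$ & \\
$\tau=\int_0^t r^{-1-\alpha}\,dt$ & the normalized time, ranging over $[0,\omega)$
\end{tabular}
\medskip

\noindent From now on solutions are regarded as functions of $\tau$, and a dot denotes $\partial_\tau$. We have $\Lambda=\overline{u\sigma}$ for the AP flow and $\Lambda=\bar u$ for the LP flow. Put
\[
\delta=\overline{(u-1)(1-\sigma)}=\bar u-\overline{u\sigma}\ge0,\qquad \beta=\bar u-\Lambda .
\]
Then $\beta=\delta$ for the AP flow and $\beta=0$ for the LP flow. In both cases
\begin{gather}
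\dot h=r(\Lambda-u),\qquad \dot r=-\beta r,\label{heq}\\
\dot\sigma=\Lambda-u-u''+\beta\sigma,\qquad \dot u=-\alpha u^p\dot\sigma .\label{seq}
\end{gather}
Also $\Lambda>0$, $\beta\ge0$, and $1\le\bar u=\Lambda+\beta\le M$, where the lower bound is Jensen's inequality. In particular $r$ is nonincreasing. If $\inf r>0$, then $T<\infty$ is equivalent to $\omega<\infty$, and in that case $M$ is unbounded.

Finally, we set
\[
\mathcal E=r^{2+2\alpha}E=r^2\int_I\big[u'^2-(u-\Lambda)^2\big]\,d\theta=-2A[\dot h],
\qquad D=\int_I u^p\dot\sigma^2\,d\theta .
\]
The letters $c,C$ denote positive constants independent of time.

\section{Some basic lemmas}

We begin with the monotonicity formula. The two solutions in it are compared at equal values of $\tau$.

\begin{lem}\label{mono}
Any two solutions $h_1,h_2$ of the same flow with the same value of $a$ satisfy
\begin{equation}\label{two}
\frac d{d\tau}A[h_1-h_2]=r_1r_2\int_I(u_1-u_2)(\sigma_2-\sigma_1)\,d\theta\ge0 .
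\end{equation}
Moreover, every solution satisfies
\begin{equation}\label{energy}
\dot{\mathcal E}=-2\alpha r^2D\le0 .
\end{equation}
\end{lem}

\begin{proof}
The left side of \eqref{two} equals $\int_I(\dot h_1-\dot h_2)(\rho_1-\rho_2)\,d\theta$. For the LP flow, $r_1=r_2$ and $\sigma_1-\sigma_2$ has mean zero, so the identity follows from \eqref{heq}. For the AP flow, $\int_I\dot h_i\rho_i\,d\theta=0$ and
\[
-\int_I\dot h_1\rho_2\,d\theta=r_1r_2\int_I(u_1-\Lambda_1)\sigma_2\,d\theta=r_1r_2\int_Iu_1(\sigma_2-\sigma_1)\,d\theta .
\]
Adding the same formula with the indices exchanged gives the identity. Its integrand is nonnegative because $u$ is a decreasing function of $\sigma$.

Now apply \eqref{two} to $h(\tau+s)$ and $h(\tau)$, divide by $s^2$, and let $s\to0$. We obtain $\frac d{d\tau}A[\dot h]=-r^2\int_I\dot u\dot\sigma\,d\theta=\alpha r^2D$, which is \eqref{energy}.
\end{proof}

The integrand in \eqref{two} controls the speed. If $\tilde\sigma\ge1/R$ and $\tilde u=\tilde\sigma^{-\alpha}$, then
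\begin{equation}\label{point}
u\le(2R)^\alpha+2R\,(u-\tilde u)(\tilde\sigma-\sigma).
\end{equation}
Indeed, either $\sigma\ge1/(2R)$, so that $u\le(2R)^\alpha$, or else $\tilde\sigma-\sigma\ge1/(2R)$ and we use $\tilde u\le R^\alpha$.

The next lemma concerns the deficit $\Delta=L^2-4m\pi A$. For $\alpha=1$, a similar identity and inequality appear in \cite{NN}.

\begin{lem}\label{deficit}
Along both flows,
\[
\dot\Delta=-2L^2\delta,\qquad |\Delta|\le C(m,\alpha)L^2\min\{1,\delta\},\qquad \bar u\le2^\alpha+2\delta .
\]
If $a\ne0$, then $r\ge\underline r>0$ with $\underline r$ depending only on $m,\alpha,a$. Whenever $\inf r>0$, we have $\int_0^\omega\delta\,d\tau<\infty$.
\end{lem}

\begin{proof}
By \eqref{heq}, $\dot L=-\beta L$ and $\dot A=2m\pi r^2(\delta-\beta)$, which give the formula for $\dot\Delta$. By \eqref{form},
\[
\Delta=-4m\pi A[h-r]=L^2\sum_{k\ne0,\pm m}\frac{|\sigma_k|^2}{k^2/m^2-1}.
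\]
For $k\ne0$ we have $|\sigma_k|\le\overline{|\sigma-1|}=2\,\overline{(1-\sigma)_+}\le2$. Since $u-1\ge\alpha(1-\sigma)$ where $\sigma\le1$,
\begin{equation}\label{L1}
\delta\ge\alpha\,\overline{(1-\sigma)_+^2}\ge\frac\alpha4\Big(\overline{|\sigma-1|}\Big)^2 .
\end{equation}
This proves the bound for $\Delta$. The bound for $\bar u$ is the mean of \eqref{point} with $\tilde\sigma=R=1$.

It follows that $|A|\le CL^2$, which gives the lower bound for $r$. Finally $\Delta$ is bounded, because $L\le L_0$. Hence $\int_0^\omega L^2\delta\,d\tau<\infty$.
\end{proof}

\begin{lem}\label{maxmean}
Every solution satisfies
\begin{equation}\label{doubling}
M(\tau_2)^{-p}\ge M(\tau_1)^{-p}-(1+\alpha)(\tau_2-\tau_1)\qquad(\tau_1\le\tau_2<\omega).
\end{equation}
Suppose that $r\ge\underline r>0$ and $\mathcal E(0)\le E_0$. Then, with constants depending only on $m,\alpha,\underline r,E_0$,
\begin{equation}\label{H1}
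\int_Iu'^2\,d\theta\le CM\bar u,\qquad M\le C\bar u,
\end{equation}
and
\begin{equation}\label{life}
\omega-\tau\ge\frac{M(\tau)^{-p}}{1+\alpha}\ge c\,\bar u(\tau)^{-p}.
\end{equation}
\end{lem}

\begin{proof}
At a spatial maximum of $u$, \eqref{seq} gives $\dot u\le\alpha M^{p+1}$. Since $\alpha p=1+\alpha$, this yields \eqref{doubling}. By \eqref{energy} and $0<\Lambda\le\bar u$,
\[
\int_Iu'^2\,d\theta\le\frac{|E_0|}{\underline r^2}+\int_I(u^2+\Lambda^2)\,d\theta\le CM\bar u .
\]
Therefore $M\le\bar u+C(M\bar u)^{1/2}$, and \eqref{H1} follows. If $\omega<\infty$, then $M$ is unbounded, and letting $\tau_2\to\omega$ along a suitable sequence in \eqref{doubling} gives \eqref{life}.
\end{proof}

\section{The energy at a finite-time singularity}

The goal of this section is to show that, for either flow, the hypothesis
\begin{equation}\tag{H}
\inf r>0,\qquad\omega<\infty,\qquad\inf\mathcal E>-\infty
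\end{equation}
is contradictory. The idea is that the graph of $u$ has a steep side whose slope is comparable to $M$. Making that side much steeper costs more dissipation than (H) allows.

Assume (H). By \eqref{energy},
\begin{equation}\label{finiteD}
\int_0^\omega D\,d\tau<\infty .
\end{equation}
At a spatial maximum of $\sigma$ we have $u''\ge0$ and $\sigma\ge1$, so $\dot\sigma\le\Lambda+\beta\sigma\le\bar u\sigma$. By Lemma \ref{deficit}, $\bar u$ is integrable on $[0,\omega)$. Hence there is a constant $R$ with
\begin{equation}\label{upper}
\sigma\le R,\qquad u\ge R^{-\alpha}\qquad\text{on }I\times[0,\omega).
\end{equation}

\subsection{The profile at well-chosen times}

\begin{lem}\label{times}
Under \textup{(H)} there are times $s_j<\tau_j<\omega$ such that, with $\ell_j=\omega-s_j$ and $M_j=M(\tau_j)$,
\begin{equation}\label{goodtimes}
\ell_j\to0,\qquad \frac{M(s_j)}{M_j}\to0,\qquad \ell_j\big(D(s_j)+D(\tau_j)\big)\to0,\qquad \ell_jM_j^p\ge c .
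\end{equation}
\end{lem}

\begin{proof}
Fix $j$, and take $\eta\in(0,1/2)$ with $\eta^{-1/p}>j$. For each large integer $i$ choose $\xi_i$ with
\[
\frac{\eta^i}2\le\omega-\xi_i\le\eta^i,\qquad \eta^iD(\xi_i)\le2\int_{\omega-\eta^i}^\omega D\,d\tau .
\]
By \eqref{finiteD}, $\eta^iD(\xi_i)\to0$ as $i\to\infty$. By \eqref{life}, $M(\xi_i)\ge c\eta^{-i/p}$, so $M(\xi_{i+1})\ge jM(\xi_i)$ for infinitely many $i$. Choose such an $i$ with $\eta^i(1+D(\xi_i)+D(\xi_{i+1}))<1/j$, and put $s_j=\xi_i$, $\tau_j=\xi_{i+1}$. The last inequality in \eqref{goodtimes} follows from \eqref{life}.
\end{proof}

We next divide $u$ by its maximum, as Angenent \cite{An} did for the curve shortening flow.

\begin{lem}\label{profile}
Along a subsequence, $U_j=u(\cdot,\tau_j)/M_j$ converges uniformly to a function $U\ge0$, and the convergence is $C^1$ on compact subsets of $\{U>0\}$. After replacing $\theta$ by $-\theta$ if necessary, the set $\{U>0\}$ has a component $(\theta_-,\theta_+)$ such that $U(\theta_+)=0$ and $U'(\theta)\to-2S$ as $\theta\uparrow\theta_+$, for some $S>0$.
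\end{lem}

\begin{proof}
By \eqref{H1}, $U_j$ is bounded in $H^1(I)$. Along a subsequence, $U_j\to U$ uniformly and $\Lambda(\tau_j)/M_j\to\mu$, where $\max U=1$ and $0\le\mu\le\bar U$. At time $\tau_j$, equation \eqref{seq} reads
\[
U_j''+U_j-\frac\Lambda{M_j}=\frac{\beta\sigma-\dot\sigma}{M_j}.
\]
Recall that $\beta\le M_j$. On a compact subset of $\{U>0\}$ we have $\sigma\to0$ uniformly, and
\[
\int\dot\sigma^2\,d\theta\le CM_j^{-p}D(\tau_j)\le C\ell_jD(\tau_j)\to0 .
\]
So the right side tends to zero in $L^2$ there. Thus $U_j\to U$ in $C^1_{\rm loc}$ on $\{U>0\}$, and $U''+U=\mu$ on this set.

We have $\bar\sigma=1$ and $\sigma\le R$, while $\sigma(\cdot,\tau_j)\to0$ on $\{U>0\}$. Hence $\{U=0\}$ has positive measure, and
\[
\int_{\{U>0\}}(U-\mu)\,d\theta\ge\bar U\big(2m\pi-|\{U>0\}|\big)>0 .
\]
Some component $(\theta_-,\theta_+)$ therefore satisfies
\[
0<\int_{\theta_-}^{\theta_+}(U-\mu)\,d\theta=U'(\theta_-)-U'(\theta_+),
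\]
with one-sided derivatives. So $U'(\theta_+)<0$ or $U'(\theta_-)>0$, and a reflection reduces the second case to the first.
\end{proof}

\subsection{Divergence of the energy}

\begin{prop}\label{key}
For either flow, if $T<\infty$ and $\inf L>0$, then $E(t)\to-\infty$ as $t\to T$.
\end{prop}

\begin{proof}
Otherwise (H) holds, since $\mathcal E$ is monotone and $r\le r(0)$. Take the sequences and the number $S$ from Lemmas \ref{times} and \ref{profile}. Define a level $K=K_j$ by
\[
K^{1-p}=\ell_jM_j^3 .
\]
By \eqref{goodtimes}, $(K/M_j)^{p-1}=(\ell_jM_j^p)^{-1}M_j^{-2}\to0$. Thus $K=o(M_j)$.

\smallskip
\emph{Step 1: steep slopes persist above the level $K$.} Let $\tau\in\{s_j,\tau_j\}$, and let $J$ be an interval on which $u\ge K$ and $|u'|\ge SM_j/10$ at time $\tau$. Using $u$ as the variable of integration, we find
\[
\int_Ju^{-p}\,d\theta\le\frac{10}{SM_j}\,\frac{K^{1-p}}{p-1}=C\ell_jM_j^2 .
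\]
By the Cauchy--Schwarz inequality and \eqref{goodtimes},
\[
\int_J|\dot\sigma|\,d\theta\le C(\ell_jD(\tau))^{1/2}M_j=o(M_j).
\]
Also $|u''+\dot\sigma|\le(1+R)M(\tau)$ by \eqref{seq} and \eqref{upper}. Hence, uniformly in $J$,
\begin{equation}\label{osc}
\osc_Ju'\le(1+R)\,|J|\,M(\tau)+o(M_j).
\end{equation}

\smallskip
\emph{Step 2: the time $\tau_j$.} Fix $\theta_0\in(\theta_-,\theta_+)$ so close to $\theta_+$ that
\[
|U'(\theta_0)+2S|<S/2,\qquad(1+R)U(\theta_0)<S^2/4 .
\]
For large $j$ we have $u(\theta_0)>6K$. Let $J=[\theta_0,\theta_1]$ be the maximal interval starting at $\theta_0$ on which
\[
u\ge K,\qquad-3SM_j\le u'\le-SM_j .
\]
Then $|J|\le(U(\theta_0)+o(1))/S$. By \eqref{osc}, $|u'+2SM_j|\le(3S/4+o(1))M_j$ on $J$. The slope bounds are therefore not attained, and so $u(\theta_1)=K$. In particular $K\ge R^{-\alpha}$.

Let $J_1$ and $J_2$ be the subintervals of $J$ on which $K\le u\le2K$ and $5K\le u\le6K$, respectively. Each has length at least $K/(3SM_j)$, and both lie in one interval of length at most $5K/(SM_j)$.

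\smallskip
\emph{Step 3: the time $s_j$.} We claim that, for large $j$,
\begin{equation}\label{alt}
u(\cdot,s_j)\ge3K\ \text{ on }J_1\qquad\text{or}\qquad u(\cdot,s_j)\le4K\ \text{ on }J_2 .
\end{equation}
If not, $u(\cdot,s_j)$ passes from $3K$ to $4K$ within a distance $5K/(SM_j)$. So there is a point where $u\ge3K$ and $|u'|\ge SM_j/5$. Move from it in the direction of increasing $u$ until $|u'|$ first equals $SM_j/10$. This happens before the next critical point, hence within a distance $2m\pi$. On the interval traversed, $\osc u'\ge SM_j/10$. This contradicts \eqref{osc}, because $M(s_j)=o(M_j)$.

\smallskip
\emph{Step 4: the contradiction.} Let $F(z)=\int_1^zy^{-p/2}\,dy$, and put
\[
Y_j=\int_I\big|F(u(\theta,\tau_j))-F(u(\theta,s_j))\big|^2\,d\theta .
\]
Since $\partial_\tau F(u)=-\alpha u^{p/2}\dot\sigma$, \eqref{finiteD} gives
\[
Y_j\le\alpha^2\ell_j\int_{s_j}^\omega D\,d\tau=o(\ell_j).
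\]
By \eqref{alt}, on the other hand, the integrand is at least $cK^{2-p}$ on $J_1$ or on $J_2$. Thus
\[
Y_j\ge\frac{cK^{3-p}}{M_j}=cK^2M_j^2\ell_j\ge cR^{-2\alpha}\ell_j ,
\]
which is impossible for large $j$.
\end{proof}

\section{The evolution of the two flows}

\subsection{The AP flow with nonpositive area}

\begin{lem}\label{zero}
If $A_0\le0$, the AP flow has $T\le C(m,\alpha)L_0^{1+\alpha}$. If in addition $L\to0$, the curve converges to a point.
\end{lem}

\begin{proof}
Here $\Delta\ge L^2$, so Lemma \ref{deficit} gives $\delta\ge c(m,\alpha)>0$. The bound for $T$ follows from $\frac d{dt}r^{1+\alpha}=-(1+\alpha)\delta$. Moreover,
\[
\overline{|\dot h|}\le2r\bar u\le Cr\delta=-C\dot r ,
\]
so $h$ converges in $L^1(I)$. Consequently the point $\bar X=\frac1{m\pi}\int_Ih\,(\cos\theta,\sin\theta)\,d\theta$ converges. Since $|X-\bar X|\le L$, the second assertion follows.
\end{proof}

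\subsection{The convergence of global flows}

Convergence of global solutions with length bounded below was proved in \cite[Lemmas 4.4 and 5.2]{STW}. We give a short argument that also yields the rate and the convergence of $h$ itself.

\begin{lem}\label{conv}
A global solution of either flow has $a>0$ and converges to an $m$-fold circle. It satisfies $\mathcal E\ge0$ and $\Delta\ge0$ at all times, and both quantities tend to zero.
\end{lem}

\begin{proof}
By Lemmas \ref{zero} and \ref{deficit}, we have $a>0$, $\inf r>0$, $\omega=\infty$ and $\int_0^\infty\delta\,d\tau<\infty$. So for each large $\tau$ we can choose $s=s(\tau)\le\tau$ with $\tau-s\to0$ and $\delta(s)\to0$ as $\tau\to\infty$.

At the times $s$, Lemma \ref{deficit} and \eqref{H1} bound $u$ in $H^1(I)$, while $\sigma\to1$ in $L^1$ by \eqref{L1}. Hence $u(\cdot,s)\to1$ uniformly. Now \eqref{doubling} gives $M(\tau)\le1+o(1)$, that is, $\sigma(\cdot,\tau)\ge1-o(1)$. Since $\bar\sigma=1$, we get $\sigma(\cdot,\tau)\to1$ in $L^1$. Using \eqref{H1} again, $u(\cdot,\tau)\to1$ uniformly.

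The equation for $u$ is therefore uniformly parabolic, with bounded lower order terms. The Krylov--Safonov estimate gives a uniform H\"older bound. The functions $\Lambda$ and $\beta$ are integrals of smooth functions of $u$, so they inherit its regularity in time, and the Schauder estimates bound all derivatives of $u$.

Since $\delta\to0$, Lemma \ref{deficit} shows that $\Delta$ decreases to zero and that $\dot\Delta\le-c\Delta$. Thus
\[
\int_\tau^\infty\overline{(u-1)^2}\,d\tau\le C\int_\tau^\infty\delta\,d\tau\le C\Delta(\tau)\le Ce^{-c\tau}.
\]
By interpolation, $u-1$ decays exponentially in every $C^k$ norm, and hence so does $\dot h=r(\Lambda-u)$. So $h$ converges to an $m$-fold circle and $\mathcal E\to0$. Finally $\mathcal E\ge0$, by \eqref{energy}.
\end{proof}

\subsection{Proof of Theorems \ref{thm1} and \ref{thm2}}

Theorem \ref{thm2} follows at once from Proposition \ref{key} and Lemma \ref{conv}. We turn to the AP flow.

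For part (1) of Theorem \ref{thm1}, if $E(t)<0$ for some $t$, then $T<\infty$ by Lemma \ref{conv}. Suppose that $E\ge0$ on $[0,T)$. If $\inf L>0$, then $T=\infty$ by Proposition \ref{key}, and Lemma \ref{conv} gives (b). If $\inf L=0$, then $A_0=0$ by Lemma \ref{deficit}, and Lemma \ref{zero} gives (c).

The first assertion of part (2) is Lemma \ref{zero}. For the second, suppose that $T=\infty$. If $E(0)\le0$, then $\mathcal E\equiv0$ by Lemma \ref{conv} and \eqref{energy}. Hence $D\equiv0$, so $\sigma$ is independent of time and equals its limit $1$. If $\Delta(0)\le0$, then in the same way $\Delta\equiv0$, so $\delta\equiv0$ and $\sigma\equiv1$. In both cases $X_0$ is an $m$-fold circle.

For part (3), let $h\in\mathcal C_n$ with $n\ge m$. By \eqref{heq}, the function $\dot h+\beta h$ has mean zero. It also has period $2m\pi/n$, so it contains only modes $|k|\ge m$, and $A[\dot h+\beta h]\le0$. Preservation of area means that $V(h,\dot h)=0$. Therefore
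\[
\mathcal E=-2A[\dot h]=2\beta^2A_0-2A[\dot h+\beta h]\ge2\beta^2A_0 .
\]
If $A_0\ge0$, this excludes alternative (a), and we are in case (b) or (c) according to the sign of $A_0$. If $A_0<0$, the conclusion follows from Lemmas \ref{zero} and \ref{deficit}. \qed

\section{The initial curves of global flows}

\subsection{A local criterion for global existence}

Theorem \ref{thm3}(1) gives an inequality between global solutions. The following converse will be used to construct them.

\begin{lem}\label{local}
Let $\tilde h$ be a global solution. There is a neighbourhood $\mathcal N\subset\mathcal C_1$ of $\tilde h(0)$ with the following property. If a solution $h$ starts in $\mathcal N$, has the same value of $a$ as $\tilde h$, and satisfies $A[h(\tau)-\tilde h(\tau)]\le0$ for all $\tau\in[0,\omega)$, then $h$ is global.
\end{lem}

\begin{proof}
Since $a>0$, both $r$ and $\tilde r$ are at least the constant $\underline r$ of Lemma \ref{deficit}. By Lemma \ref{conv}, there is $R$ with $\tilde\sigma\ge1/R$ at all times. Choose $\mathcal N$, $E_0$ and $B\ge(2R)^\alpha+2R$ so that $\mathcal E(0)\le E_0$ and $\bar u(0)\le B$ on $\mathcal N$. By \eqref{life}, there is $\varepsilon>0$, independent of $h$, such that
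\begin{equation}\label{eps}
\bar u(\tau)\le B\quad\Longrightarrow\quad\omega-\tau\ge2\varepsilon .
\end{equation}
In particular $\omega\ge2\varepsilon$.

Put $\tilde\delta=\overline{(u-\tilde u)(\tilde\sigma-\sigma)}$. By \eqref{two} and the hypothesis,
\[
\int_0^\omega\tilde\delta\,d\tau\le\frac{|A[h(0)-\tilde h(0)]|}{2m\pi\underline r^2}.
\]
After shrinking $\mathcal N$, the right side is less than $\varepsilon$. If $\omega<\infty$, then $\tilde\delta(\tau)\le1$ for some $\tau\in(\omega-\varepsilon,\omega)$. At that time \eqref{point} gives $\bar u\le B$, which contradicts \eqref{eps}.
\end{proof}

\subsection{Proof of Theorem \ref{thm3}}

We start with part (1). By Lemma \ref{conv}, the two solutions converge to $m$-fold circles, and these have the same radius because $a$ is preserved. The difference of the limits contains only the modes $k=\pm m$, so $A[h_1-h_2]\to0$. By \eqref{two}, $A[h_1-h_2]\le0$ at all times. If equality holds initially, it holds at all times, and \eqref{two} gives $\sigma_1=\sigma_2$. The curves are then homothetic with the same $a>0$, and hence are translates.

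For part (2), Theorems \ref{thm1} and \ref{thm2} show that the complement of $\mathcal G_n$ in $\mathcal C_n\cap\{a>0\}$ consists of the curves for which $E(t)<0$ at some time. This set is open by continuous dependence, so $\mathcal G_n$ is relatively closed.

Let $\Omega$ be the set of pairs $(a,g)$ arising from curves of $\mathcal G_n$. It is nonempty, since circles are stationary. For two curves of $\mathcal G_n$ with the same $a$, part (1) reads
\[
m\pi(r_1-r_2)^2+A[q_1-q_2]+A[g_1-g_2]\le0 .
\]
Hence $(a,g)$ determines $q=\Phi(a,g)$, and \eqref{lip} holds. The set $\mathcal G_n$ is invariant under dilations. So $\Omega$ is invariant under $(a,g)\mapsto(s^\gamma a,sg)$ for $s>0$, and $\Phi(s^\gamma a,sg)=s\Phi(a,g)$, where $\gamma=2$ for the AP flow and $\gamma=1$ for the LP flow. With \eqref{lip}, this shows that $\Phi$ is continuous. It also shows that $\Omega$ is open provided its slices of constant $a$ are open, which we now prove.

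If $d=0$, then $n\ge m$, and $\mathcal G_n=\mathcal C_n\cap\{a>0\}$. For the AP flow this is Theorem \ref{thm1}(3), and for the LP flow it follows from Theorem \ref{thm2} because $A[\dot h]\le0$. So assume $d>0$. Fix a global solution $\tilde h$ in $\mathcal C_n$ with preserved quantity $a$, and write $\tilde h(0)=\tilde r(0)(1+\tilde y)+\tilde g$ with $\tilde y\in\mathcal U_n$, $\tilde g\in\mathcal S_n$. For $y\in\mathcal U_n$ and $g\in\mathcal S_n$ put
\[
h^{y,g}=r(1+y)+g ,
\]
where $r>0$ is chosen so that the preserved quantity is $a$. Explicitly, $2m\pi r=a$ for the LP flow, and $r^2(m\pi+A[y])=a-A[g]$ for the AP flow. Then $h^{y,g}$ is continuous in $(y,g)$, and $h^{\tilde y,\tilde g}=\tilde h(0)$.

Take $\mathcal N$ from Lemma \ref{local}. Choose a closed ball $\mathcal B\subset\mathcal U_n$ centred at $\tilde y$ and a neighbourhood $\mathcal O$ of $\tilde g$ such that $h^{y,g}\in\mathcal N$ on $\mathcal B\times\mathcal O$. For $y\in\partial\mathcal B$, the difference $h^{y,\tilde g}-\tilde h(0)$ is a nonzero element of $\mathbb R\oplus\mathcal U_n$. By compactness we may therefore shrink $\mathcal O$ so that
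\begin{equation}\label{boundary}
A[h^{y,g}-\tilde h(0)]>0\qquad(y\in\partial\mathcal B,\ g\in\mathcal O).
\end{equation}

Fix $g\in\mathcal O$, and let $h^y(\tau)$, $0\le\tau<\omega(y)$, be the solution starting at $h^{y,g}$. It suffices to show that $h^y$ is global for some $y\in\mathcal B$. Suppose not, and put
\[
J(y)=\{\tau\in[0,\omega(y)):A[h^y(\tau)-\tilde h(\tau)]>0\}.
\]
This set is nonempty by Lemma \ref{local}, and it is an interval by Lemma \ref{mono}. By \eqref{boundary}, it contains $0$ when $y\in\partial\mathcal B$. By continuous dependence, each $\tau\in J(y)$ also lies in $J(y')$ for all $y'\in\mathcal B$ near $y$. A partition of unity therefore gives a continuous function $\tau(y)\in J(y)$ on $\mathcal B$.

Let $P$ be the Fourier projection onto $\mathcal U_n$. Any $h_1,h_2\in\mathcal C_n$ with the same $a>0$ satisfy
\[
A\Big[\frac{h_1}{r_1}-\frac{h_2}{r_2}\Big]\ge\frac{A[h_1-h_2]}{r_1r_2}.
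\]
Indeed, the two sides are equal for the LP flow, and they differ by $a(1/r_1-1/r_2)^2$ for the AP flow. Since $h_1/r_1-h_2/r_2$ has mean zero, it follows that $A[h_1-h_2]>0$ implies $P(h_1/r_1-h_2/r_2)\ne0$. Now consider the homotopy
\[
\Psi_s(y)=P\Big(\frac{h^y}{r^y}-\frac{\tilde h}{\tilde r}\Big)\Big|_{\tau=s\tau(y)},\qquad y\in\mathcal B,\quad0\le s\le1 .
\]
We have $\Psi_0(y)=y-\tilde y$. No $\Psi_s$ vanishes on $\partial\mathcal B$, and $\Psi_1$ has no zero in $\mathcal B$. This contradicts the homotopy invariance of the Brouwer degree, and part (2) is proved.

For part (3), $n<m$ means that $d>0$. The complement of the graph $\mathcal G_n$ is then open and dense in $\mathcal C_n\cap\{a>0\}$. This settles the LP flow. For the AP flow, $T<\infty$ also on the open set $\{A<0\}$. The remaining set $\{A=0\}$ has empty interior, because $A[h+s]=A[h]+sL+m\pi s^2$ for constants $s$. \qed

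\begin{thebibliography}{WWY}

\bibitem[An]{An} S. Angenent, On the formation of singularities in the curve shortening flow, \emph{J. Differential Geom.} 33 (1991), 601--633.

\bibitem[EW]{EW} C. L. Epstein and M. I. Weinstein, A stable manifold theorem for the curve shortening equation, \emph{Comm. Pure Appl. Math.} 40 (1987), 119--139.

\bibitem[EI]{EI} J. Escher and K. Ito, Some dynamic properties of volume preserving curvature driven flows, \emph{Math. Ann.} 333 (2005), 213--230.

\bibitem[Ga]{Ga} M. Gage, On an area-preserving evolution equation for plane curves, \emph{Contemp. Math.} 51 (1986), 51--62.

\bibitem[Lu]{Lu} A. Lunardi, \emph{Analytic Semigroups and Optimal Regularity in Parabolic Problems}, Birkh\"auser, 1995.

\bibitem[MZ]{MZ} L. Ma and A. Zhu, On a length preserving curve flow, \emph{Monatsh. Math.} 165 (2012), 57--78.

\bibitem[MS]{MS} J. Mallet-Paret and G. R. Sell, Inertial manifolds for reaction diffusion equations in higher space dimensions, \emph{J. Amer. Math. Soc.} 1 (1988), 805--866.

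\bibitem[Mi]{Mi} T. Miura, Asymptotic circularity of immortal area-preserving curvature flows, arXiv:2410.06183.

\bibitem[NN]{NN} T. Nagasawa and K. Nakamura, Asymptotic analysis for non-local curvature flows for plane curves with a general rotation number, arXiv:2003.06120.

\bibitem[STW]{STW} N. Sesum, D.-H. Tsai and X.-L. Wang, Evolution of locally convex closed curves in the area-preserving and length-preserving curvature flows, \emph{Comm. Anal. Geom.} 28 (2020); numbering as in arXiv:1708.04827.

\bibitem[TW]{TW} D.-H. Tsai and X.-L. Wang, On length-preserving and area-preserving nonlocal flow of convex closed plane curves, \emph{Calc. Var. Partial Differential Equations} 54 (2015), 3603--3622.

\bibitem[WK]{WK} X.-L. Wang and L.-H. Kong, Area-preserving evolution of nonsimple symmetric plane curves, \emph{J. Evol. Equ.} 14 (2014), 387--401.

\bibitem[WLC]{WLC} X.-L. Wang, H.-L. Li and X.-L. Chao, Length-preserving evolution of immersed closed curves and the isoperimetric inequality, \emph{Pacific J. Math.} 290 (2017), 467--479.

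\bibitem[WWY]{WWY} X.-L. Wang, W.-F. Wo and M. Yang, Evolution of non-simple closed curves in the area-preserving curvature flow, \emph{Proc. Roy. Soc. Edinburgh Sect. A} 148 (2018), 659--668.

\bibitem[YW]{YW} Z.-Y. Ye and X.-L. Wang, Type-II singularities of immersed locally convex curves evolving under generalized anisotropic Gage area-preserving flows with slow curvature speeds, arXiv:2610.35064.

\end{thebibliography}

\end{document}
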